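\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Property}[Theorem]{Property}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Distribution of the higher order Weierstrass points of singular curves
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 14H55; Secondary 14H20, 14G40.\\
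Key words and phrases: Weierstrass point, singular curve, delta invariant, Green function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In \cite{Lax} Lax showed that the higher order Weierstrass points of a singular curve, unlike those of a smooth curve of positive genus, need not be dense. We determine their distribution on every integral complex projective curve. It is given by a two-term formula with a sharp logarithmic error, whose second term is computed from the delta invariants of the unions of branches. For rational curves we also find all the limit points.
\end{abstract}

\section{Introduction}

In \cite{Olsen} Olsen proved that the Weierstrass points of the powers $L^n$ of a line bundle of positive degree are dense in a compact Riemann surface of positive genus. Mumford and Neeman \cite{Mumford,Neeman} showed that they are equidistributed with respect to the Bergman measure. Non-Archimedean and tropical analogues are due to Amini \cite{Amini} and Richman \cite{Richman}.

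\medskip

Weierstrass points also make sense on singular curves (see \cite{WL}), and there Olsen's theorem is false. Lax \cite{Lax} gave a rational nodal counterexample. Little and Furio \cite{LF} proved non-density for non-special effective line bundles on all irreducible rational nodal curves of arithmetic genus at least two. Little \cite{Little} proved it for rational curves with ordinary cusps. These papers leave open the problem of finding the distribution of the Weierstrass points on an arbitrary singular curve. As far as we know, no limit law valid for general singularities has been found, even for rational curves.

\medskip

In this paper we solve this problem. Let $X$ be an integral complex projective curve of arithmetic genus $g\geq1$. Let $\pi:C\to X$ be its normalization, $\gamma$ the genus of $C$, and $\delta=g-\gamma$. Take a line bundle $L$ of degree $d>0$ on $X$. For large $n$ the space $V_n=H^0(X,L^n)$ has dimension $r=nd+1-g$. We regard it as a linear system on $C$ and denote by $R_n$ the divisor of its Wronskian. Thus
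\[
\deg R_n=rnd+r(r-1)(\gamma-1)=\gamma r^2+\delta r .
\]
The points of $R_n$ over the smooth part of $X$ are the (smooth) {\em Weierstrass points} of $L^n$. They are the points where some nonzero section vanishes to order at least $r$. For a plane curve and $L=\cO(1)$ they are the points of exceptional contact with curves of degree $n$, which generalize flexes and sextactic points.

\medskip

We prove in Theorem~\ref{main} that, as distributions on $C$,
\begin{equation}\label{intro}
R_n=\gamma r^2\mu+r\nu+O(\log n).
\end{equation}
For $\gamma>0$ the measure $\mu$ is the Bergman measure of $C$. The measure $\nu$ is positive, has mass $\delta$, and is explicit. If the singularities are planar, then each branch contributes to $\nu$ a point mass equal to its delta invariant. Each pair of branches contributes a harmonic measure on a level curve, with mass equal to their intersection multiplicity. The error $O(\log n)$ cannot be improved in general (Example~\ref{sharp}).

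\medskip

The first term of (\ref{intro}) is the one suggested by the smooth case. The second term records the singularities, and for rational curves it is the leading one. In that case we show that the Weierstrass points accumulate exactly on certain arcs of circles and at finitely many further points, at most one for each singular branch (Theorem~\ref{rational}). Hence the Weierstrass points are dense if and only if $X$ is not rational.

\medskip

As in \cite{Olsen,Neeman} we map $C$ to its Jacobian, and as in \cite{Arakelov,Burnol} we measure Wronskians with Arakelov's metrics. We write the norm of the Wronskian as a product of two factors. One is governed by a weighted initial part of the gluing conditions at the singular points. The other is a minor of fixed size. The main step is to bound this minor from below, which we do by differentiating the Wronskian a bounded number of times.

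\medskip

We make no assumption on the singularities. In particular $X$ need not be Gorenstein.

\section{Admissible metrics}

We write $[x]$ for the unit mass at $x$, identify divisors with measures, and normalize $dd^c\log|z|=[0]$. For $\gamma>0$ put $\mu=\frac{i}{2\gamma}\sum_j\phi_j\wedge\bar\phi_j$, where $(\phi_j)$ is an orthonormal basis of holomorphic one-forms. For $\gamma=0$ let $\mu$ be a Fubini--Study form. In both cases $\mu$ is an area form of mass one, and we use it to measure distances.

The {\em Green function} $G(x,y)$ is defined by $dd^cG(x,\cdot)=[x]-\mu$ and $\int G(x,\cdot)\mu=0$. It is symmetric and smooth off the diagonal, and in any chart $G(x,y)-\log|z(x)-z(y)|$ is smooth. So $G$ is bounded above and its gradient is $O(1/\dist(x,y))$.

A metric on a line bundle is {\em admissible} if its Chern form is a multiple of $\mu$. Every line bundle has an admissible metric, unique up to a constant factor. We give $\cO(x)$ the admissible metric $|1|=\exp G(x,\cdot)$. The formula
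\[
|dz|(x)=\lim_{y\to x}|z(y)-z(x)|\exp(-G(x,y))
\]
defines an admissible metric on the canonical bundle $K_C$. This is proved in \cite{Arakelov} for $\gamma>0$, and follows from rotation invariance for $\gamma=0$. If a section $s$ of a bundle with an admissible metric has divisor $\sum_i[y_i]$, then
\begin{equation}\label{PL}
\log|s|=\sum_iG(\cdot,y_i)+\hbox{constant}.
\end{equation}

We put $A=\pi^*L$ and fix an admissible metric on $A$. We also fix finitely many coordinate discs, called {\em charts}, such that the concentric discs of half the radius cover $C$. Each chart comes with a frame $\tau$ of $A$, and both $\tau$ and the coordinate extend to a larger disc. At a point $x$ we always use a chart whose smaller disc contains $x$.

\begin{Property}\label{uniform}
Fix an integer $a>2\gamma-2$ and an effective divisor $Z$. Let $M$ be a line bundle of degree $a$ with an admissible metric, put $\|s\|=\sup|s|$ for $s\in H^0(C,M)$, and let $x\in C$. The following holds with constants independent of $M$ and $x$.
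\begin{enumerate}
\item On every chart $M$ has a frame $\sigma$ with $\log|\sigma|=O(1)$.
\item If $a\geq2\gamma$, then some section satisfies $|s|(x)=1$ and $\|s\|=O(1)$.
\item If $a-\deg Z>2\gamma-2$, then every jet along $Z$ with coefficients of modulus at most one is the jet of $s/\sigma$ for a section with $\|s\|=O(1)$.
\item Every section satisfies $\|s\|=O\bigl(\max_{j\leq a}|(s/\sigma)^{(j)}(x)|\bigr)$.
\end{enumerate}
\end{Property}

\begin{proof}
Fix $o\in C$. Let $J=\mathrm{Pic}^a(C)$ and let $\cP$ be the Poincar\'e bundle on $J\times C$, trivialized along $J\times\{o\}$. Give each $\cP_\xi$, $\xi\in J$, the admissible metric for which this trivialization has norm one. These metrics depend smoothly on $\xi$, and $M$ is isometric to some $\cP_\xi$.

On a chart write $\mu=dd^c\psi$. There is a frame with $\log|\sigma|=-a\psi$, unique up to a constant of modulus one. This gives the first statement. The spaces $H^0(C,\cP_\xi)$ form a vector bundle $\cE$ on $J$, and the evaluation maps in the other statements depend continuously on $(\xi,x)$. Those in the second and third statements are surjective by the Riemann--Roch theorem. The last one is injective, since a nonzero section has only $a$ zeros. The bounds follow from the compactness of $J\times C$.
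\end{proof}

For $a>2\gamma-2$ put $N=nd-a$ and $M_x=A^n(-Nx)$, with the product metric. The spaces $\cF_x=H^0(C,M_x)$ form a subbundle $\cF$ of the trivial bundle $H^0(C,A^n)\otimes\cO_C$.

\begin{Lemma}\label{metric}
The bundle $\cF$ has a Hermitian metric which is equivalent to the supremum norm on $H^0(C,M_x)$, uniformly in $n$ and $x$, and which induces an admissible metric on $\det\cF$.
\end{Lemma}

\begin{proof}
Keep the notation of the preceding proof. The class $c_1(\cE)$ is minus the class of the theta divisor \cite[Chapter VII, \S4]{ACGH}. Choose a Hermitian metric on $\cE$ for which the Chern form of $\det\cE$ is translation invariant. By compactness it is equivalent to the supremum norm. Under the map $\iota:C\to J$, $x\mapsto M_x$, this form pulls back to $-N^2\gamma\mu$. Hence $\det\iota^*\cE$ is admissible.

The bundles $M_x$ form a line bundle on $C\times C$, with metric $|s|(y)\exp(-NG(x,y))$. Its restriction $\mathcal N$ to $y=o$ is admissible as a bundle in the variable $x$. By the seesaw principle $M_x\cong\cP_{\iota(x)}\otimes\mathcal N_x$, holomorphically in $x$. This isomorphism is an isometry at $y=o$, hence everywhere, because both metrics are admissible in $y$. So $\cF\cong\iota^*\cE\otimes\mathcal N$, and the product metric has the required properties.
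\end{proof}

\section{The measure defined by the branches}\label{branches}

We call the points of $B=\pi^{-1}(\mathrm{Sing}\,X)$ {\em branches} and put $b=\#B$. Fix a holomorphic generator $e$ of $L$ near $\mathrm{Sing}\,X$. We may assume that each $p\in B$ is the center of a chart with coordinate $t_p$ and frame $e$. The product $\cO$ of the completed local rings of $X$ at its singular points has codimension $\delta$ in $\prod_{p\in B}\bC[[t_p]]$.

For $S\subset B$ let $\delta(S)$ be the codimension of the image of $\cO$ in $\prod_{p\in S}\bC[[t_p]]$. This is the delta invariant of the union of the branches in $S$, summed over the singular points. We write $\delta(p)$ for $\delta(\{p\})$. Put
\[
h_p(x)=G(x,p)-\frac1d\log|e|(p).
\]
Given $x\in C\setminus B$, order the branches so that $h_{p_1}(x)\leq\cdots\leq h_{p_b}(x)$, and let $S_i=\{p_1,\ldots,p_i\}$. We define
\begin{equation}\label{Phi}
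\Phi(x)=\sum_{i=1}^b\bigl(\delta(S_i)-\delta(S_{i-1})\bigr)h_{p_i}(x),
\qquad \nu=dd^c\Phi+\delta\mu .
\end{equation}

Fix $c\geq1$ with $\prod_pt_p^c\,\bC[[t_p]]\subset\cO$. Put $E_p=\bC[t_p]/(t_p^c)$ and $E=\bigoplus_pE_p$. Let $\Lambda\subset E^*$ be the annihilator of the image of $\cO$, and let $\ell_1,\ldots,\ell_\delta$ be a basis of $\Lambda$. We decompose
\[
\omega:=\ell_1\wedge\cdots\wedge\ell_\delta=\sum_{m\in\bN^B}\omega_m,
\qquad \omega_m\in\bigotimes_{p\in B}{\textstyle\bigwedge^{m_p}}E_p^* .
\]
Put $\cM=\{m:\omega_m\neq0\}$ and $m(S)=\sum_{p\in S}m_p$. The next lemma is an instance of Edmonds' greedy algorithm \cite{Edmonds}.

\begin{Lemma}\label{greedy}
\begin{enumerate}
\item Every $m\in\cM$ satisfies $m(B)=\delta$ and $m(S)\geq\delta(S)$ for all $S\subset B$.
\item Take any ordering $p_1,\ldots,p_b$ of $B$. Let $I_{p_i}\subset\bC[[t_{p_i}]]$ consist of the restrictions of the elements of $\cO$ which vanish on the branches $p_1,\ldots,p_{i-1}$. The vector $m_{p_i}=\delta(S_i)-\delta(S_{i-1})$ belongs to $\cM$, and $\omega_m$ is the exterior product of bases of the annihilators $I_p^\perp\subset E_p^*$.
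\item $\Phi=\max_{m\in\cM}\sum_pm_ph_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The space $\Lambda_S=\Lambda\cap\bigoplus_{p\in S}E_p^*$ has dimension $\delta(S)$. A change of basis of $\Lambda$ multiplies $\omega$ by a constant. Using a basis that contains a basis of $\Lambda_S$ we get the first statement.

Now use a basis adapted to the flag $\Lambda_{S_1}\subset\cdots\subset\Lambda_{S_b}$ and expand $\omega$. By induction on $i$, in a term of multidegree $m$ the vectors added at the $i$th step must contribute their components in $E_{p_i}^*$. The projection $\Lambda_{S_i}\to E_{p_i}^*$ has kernel $\Lambda_{S_{i-1}}$ and, by duality, image $I_{p_i}^\perp$. So these components form a basis of $I_{p_i}^\perp$, which proves the second statement.

The third statement follows from the first two and the identity
\begin{equation}\label{Abel}
\sum_pm_ph_p=m(B)\,h_{p_b}-\sum_{i<b}m(S_i)\,(h_{p_{i+1}}-h_{p_i}),
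\end{equation}
applied to the ordering used in (\ref{Phi}).
\end{proof}

The numbers $\delta_P=\delta(\pi^{-1}(P))$, $P\in\mathrm{Sing}\,X$, add up to $\delta$. Hence $m(\pi^{-1}(P))=\delta_P$ for every $m\in\cM$. It follows that a change of $e$, or of the metric on $A$, adds a constant to $\Phi$ and leaves $\nu$ unchanged.

Put $\nu_0=\nu-\sum_p\delta(p)[p]$ and let $\Sigma$ be the support of $\nu_0$. For $m\in\cM$ put $H_m=\sum_p(m_p-\delta(p))h_p$, omitting the terms with zero coefficient.

\begin{Property}\label{support}
The distribution $\nu_0$ is a positive measure without atoms, of mass $\delta-\sum_p\delta(p)$. A point $x$ belongs to $\Sigma$ if and only if $\max_{m\in\cM}H_m(x)$ is attained at least twice. The set $\Sigma$ is contained in the union of the level curves $\{h_p=h_q\}$, where $p\neq q$ and $\pi(p)=\pi(q)$.
\end{Property}

\begin{proof}
Put $\delta_0=\delta-\sum_p\delta(p)$ and $\Phi_0=\max_mH_m$. For each $p$ some $m\in\cM$ has $m_p=\delta(p)$, so $\Phi_0$ is finite and continuous on $C$. We have
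\[
dd^cH_m+\delta_0\mu=\sum_p(m_p-\delta(p))[p]\geq0 .
\]
Hence $\nu_0=dd^c\Phi_0+\delta_0\mu$ is positive. It has no atoms because $\Phi_0$ is continuous.

If only one $m$ attains the maximum at $x$, then $\Phi_0=H_m$ near $x$ and $x\notin\Sigma$. Suppose that $m\neq m'$ both attain it and that $x\notin\Sigma$. Near $x$ the functions $\Phi_0-H_m$ and $\Phi_0-H_{m'}$ are harmonic and nonnegative, and they vanish at $x$. So they vanish near $x$. Then $H_m=H_{m'}$ on $C\setminus B$ by analytic continuation, which gives $m=m'$, a contradiction.

If $x\notin B$ lies on none of the level curves, then (\ref{Abel}), applied to the branches of each singular point separately, shows that the maximizing vector is unique. Since $\nu_0$ has no atoms, $\Sigma$ is the closure of $\Sigma\setminus B$. This gives the last statement.
\end{proof}

\begin{Property}\label{plane}
Suppose that all singularities of $X$ are planar. Then
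\[
\nu=\sum_p\delta(p)[p]+\sum_{\{p,q\}}(p\cdot q)\,\nu_{pq}.
\]
The second sum runs over the pairs of distinct branches through a common point, $(p\cdot q)$ is their intersection multiplicity, and $\nu_{pq}$ is the harmonic measure of the domain $\{h_p<h_q\}$ at $p$.
\end{Property}

\begin{proof}
For plane germs $\delta(S)=\sum_{p\in S}\delta(p)+\sum_{\{p,q\}\subset S}(p\cdot q)$. Thus (\ref{Phi}) becomes $\Phi=\sum\delta(p)h_p+\sum(p\cdot q)\max\{h_p,h_q\}$. The function $\max\{h_q-h_p,0\}$ is the Green function of $\{h_p<h_q\}$ with pole $p$, extended by zero. Hence $dd^c\max\{h_p,h_q\}+\mu=\nu_{pq}$.
\end{proof}

\section{Derivatives of Wronskians}

Let $f_1,\ldots,f_r$ be holomorphic functions with Wronskian $W$. For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_r\geq0)$ put
\[
W_\lambda=\det\bigl(f_i^{(j-1+\lambda_{r+1-j})}\bigr)_{1\leq i,j\leq r}.
\]
The derivative of $W_\lambda$ is the sum of the $W_{\lambda'}$, where $\lambda'$ is obtained by adding one box to $\lambda$. Therefore
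\begin{equation}\label{der}
W^{(j)}=\sum_{|\lambda|=j}\chi_\lambda W_\lambda ,
\end{equation}
where $\chi_\lambda$ is the number of standard tableaux of shape $\lambda$. Note that $\chi_\lambda$ does not depend on $r$.

Consider a complex $k\times2k$ matrix with columns numbered $0,\ldots,2k-1$. For $\lambda$ contained in the $k\times k$ square, let $\Delta_\lambda$ be its minor on the columns $j-1+\lambda_{k+1-j}$, $1\leq j\leq k$. Put $D_j=\sum_{|\lambda|=j}\chi_\lambda\Delta_\lambda$. The following lemma is a quantitative form of the finiteness of the Wronski map (see \cite{EH}, and compare \cite[Proposition 8.6]{SW}).

\begin{Lemma}\label{wronski}
Suppose that $|\Delta_\lambda|\leq1$ for all $\lambda$, and that $|\Delta_\lambda|\geq\epsilon>0$ for some $\lambda$ with $|\lambda|\leq k$. Then $\max_{0\leq j\leq k}|D_j|\geq c_k\epsilon^{k+1}$, where $c_k>0$ depends only on $k$.
\end{Lemma}

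\begin{proof}
Regard the rows as the derivatives at $0$ of $k$ polynomials of degree less than $2k$. By (\ref{der}) the $D_j$ are the derivatives at $0$ of their Wronskian. Linearly independent polynomials have a nonzero Wronskian, so the linear forms $D_j$ have no common zero on the Grassmannian. By compactness there is $c'\geq1$ such that $\max_\lambda|\Delta_\lambda|\leq c'\max_j|D_j|$ for every matrix.

For our matrix $|D_j|\leq c''$, with $c''\geq1$ depending only on $k$. Multiply the $j$th column by $t^j$, where $0<t\leq1$. This multiplies $\Delta_\lambda$ by $t^{|\lambda|+k(k-1)/2}$. We get
\[
t^k\epsilon\leq c'\max_jt^j|D_j|\leq c'\max\Bigl\{\max_{j\leq k}|D_j|,\;c''t^{k+1}\Bigr\}.
\]
For $t=\epsilon/(2c'c'')$ we have $c'c''t^{k+1}<t^k\epsilon$. Hence $\max_{j\leq k}|D_j|\geq t^k\epsilon/c'$.
\end{proof}

\section{The size of the Wronskian}

For a section $s$ of $A^n$ let $\rho(s)\in E$ be the collection of the jets of $s/e^n$ at the branches. Then $V_n$ is the kernel of the map
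\[
(\ell_i\circ\rho)_i:H^0(C,A^n)\to\bC^\delta ,
\]
which is surjective for large $n$. Let $\cJ^j$ be the bundle of jets of order less than $j$ of $A^n$. By definition $R_n$ is the divisor of the determinant of $V_n\otimes\cO_C\to\cJ^r$.

Take $k\geq0$ such that $a:=g-1+k>2\gamma-2$. Then $N=r-k$ and $\cF$ has rank $\delta+k$. The kernel $\mathcal K$ of $\cJ^r\to\cJ^N$ has rank $k$, and $\det\mathcal K=\bigotimes_{j=N}^{r-1}(A^n\otimes K_C^j)$.

\begin{Lemma}\label{det}
The determinant $\Theta$ of the map $\cF\to\cO_C^\delta\oplus\mathcal K$, given by the forms $\ell_i\circ\rho$ and by taking jets, has divisor $R_n$.
\end{Lemma}

\begin{proof}
Consider the map $H^0(C,A^n)\otimes\cO_C\to\cO_C^\delta\oplus\cJ^r$. Its composition with the projection to $\cO_C^\delta$ is surjective with kernel $V_n\otimes\cO_C$. So its determinant has divisor $R_n$. Its composition with the projection to $\cJ^N$ is surjective, because $H^1(C,M_x)=0$, and has kernel $\cF$. So its determinant also has the same divisor as $\Theta$.
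\end{proof}

In the rest of this section we take
\[
k_0=cb+\gamma,\qquad k=k_0g .
\]
Then $k\geq k_0$, $a<2k$ and $a-cb>2\gamma-2$. We give $\cF$ the metric of Lemma~\ref{metric}. Put
\[
U_n(x)=\int G(x,y)\,dR_n(y).
\]
Let $C_n$ be the set of points at distance at least $n^{-5}$ from $B$ and from the support of $R_n$. We write $u\preceq v$ if $u\leq n^{O(1)}v$, uniformly for large $n$ and $x\in C_n$. We write $u\approx v$ if $u\preceq v\preceq u$.

\begin{Lemma}\label{initial}
For $x\in C_n$ let $\omega_x\in\bigwedge^\delta\cF_x^*$ be the pull-back of $\omega$ by $\rho:\cF_x\to E$. Then $\|\omega_x\|\approx\exp(r\Phi(x))$.
\end{Lemma}

\begin{proof}
Near $p\in B$ write the frame of $M_x$ given by Property~\ref{uniform} as $\sigma=ue^n$. Then
\[
\log|u|=NG(x,\cdot)-n\log|e|+O(1).
\]
On the disc $|t_p|\leq n^{-6}$ the right-hand side varies by $O(1)$. Since $G(x,p)=O(\log n)$, it equals $rh_p(x)+O(\log n)$ there. By Cauchy's inequalities the first $c$ Taylor coefficients of $u\exp(-rh_p(x))$, and those of its inverse, have modulus $\preceq1$.

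Together with Property~\ref{uniform}(3) this shows that $\rho|_{\cF_x}=D\circ T$, where $D$ multiplies each $E_p$ by $\exp(rh_p(x))$, and both $T$ and a right inverse of $T$ have norm $\preceq1$. Hence
\[
\|\omega_x\|\approx\|D^*\omega\|=\Bigl\|\sum_{m\in\cM}\exp\Bigl(r\sum_pm_ph_p(x)\Bigr)\omega_m\Bigr\|.
\]
The vectors $\omega_m$ are fixed and linearly independent, so Lemma~\ref{greedy}(3) finishes the proof.
\end{proof}

In particular $\omega_x\neq0$, so the space $Y_x=V_n\cap\cF_x$ has dimension $k$. In a chart at $x$ put $\beta=|\tau|^n(x)\,|dz|^N(x)$. For $s=f\tau^n\in\cF_x$ define
\[
\partial_js=\frac{\beta}{N!}\,f^{(N+j)}(x),\qquad 0\leq j<2k .
\]
Let $\Delta_\lambda$ be the minors of the matrix $(\partial_jv_i)$, where $v_1,\ldots,v_k$ is an orthonormal basis of $Y_x$.

\begin{Lemma}\label{minor}
For $x\in C_n$ we have $|\Delta_\emptyset|\approx1$.
\end{Lemma}

\begin{proof}
The frame $\sigma'=\beta^{-1}(z-z(x))^N\tau^n$ of $M_x$ has norm one at $x$, and $\log|\sigma'|=O(1)$ for $|z-z(x)|\leq1/n$. The number $\partial_js$ is $(N+j)!/N!$ times the $j$th Taylor coefficient of $s/\sigma'$. Cauchy's inequalities, applied to $s/\sigma'$ and $\sigma'/\sigma$, and Property~\ref{uniform}(4) give
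\begin{equation}\label{jets}
\max_{j<2k}|\partial_js|\preceq\|s\|\preceq\max_{j\leq a}|\partial_js|\qquad\hbox{for }s\in\cF_x.
\end{equation}
In particular $|\Delta_\lambda|\preceq1$ for all $\lambda$.

\medskip

Next we find a large minor with $|\lambda|\leq k$. For $0\leq j<k-k_0$ the bundle $M_x(-c\sum_{p\in B}p-jx)$ has degree at least $2\gamma$. Take a section of it as in Property~\ref{uniform}(2) and regard it as a section $s_j$ of $M_x$. Its pointwise norm gets multiplied by $\exp\bigl(c\sum_pG(p,\cdot)+jG(x,\cdot)\bigr)$. Hence $\|s_j\|=O(1)$, $\partial_is_j=0$ for $i<j$, and $|\partial_js_j|\succeq1$. Moreover $\rho(s_j)=0$, so $s_j\in Y_x$. It follows that $\partial_0\wedge\cdots\wedge\partial_{k-k_0-1}$ has norm $\succeq1$ on $Y_x$.

The common kernel $Y'\subset Y_x$ of these forms has dimension $k_0$. By (\ref{jets}) and the Cauchy--Binet formula, some $k_0$ of the forms $\partial_j$, $k-k_0\leq j\leq a$, have determinant of modulus $\succeq1$ on an orthonormal basis of $Y'$. With the first $k-k_0$ columns they give a minor $|\Delta_\lambda|\succeq1$. This $\lambda$ has at most $k_0$ nonzero parts, each at most $a-(k-1)=g$. Thus $|\lambda|\leq k$. After rescaling the matrix, Lemma~\ref{wronski} yields
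\begin{equation}\label{large}
\max_{j\leq k}|D_j|\succeq1 .
\end{equation}

Complete $v_1,\ldots,v_k$ to a basis of $V_n$ and form $W$ and $W_\lambda$ in the frame $\tau^n$. The $v_i$ vanish to order at least $N=r-k$ at $x$. So for $\lambda$ in the $k\times k$ square the matrix of $W_\lambda(x)$ is block triangular, and $W_\lambda(x)$ is $\Delta_\lambda$ times a factor independent of $\lambda$. Also $W(x)\neq0$, because $x\in C_n$. Every partition of $j\leq k$ lies in the square, so (\ref{der}) gives
\begin{equation}\label{ratio}
D_j=\Delta_\emptyset\,\frac{W^{(j)}(x)}{W(x)}\qquad\hbox{for }j\leq k.
\end{equation}

By (\ref{PL}) we have
\[
\log|W|=U_n-rn\log|\tau|-\tfrac12r(r-1)\log|dz|+\hbox{constant}.
\]
On the disc $|z-z(x)|\leq n^{-7}$ the gradient of the right-hand side is $O(n^7)$, since $\deg R_n=O(n^2)$. Hence $W/W(x)$ is bounded there, and $|W^{(j)}(x)/W(x)|\preceq1$ for $j\leq k$. Now (\ref{large}) and (\ref{ratio}) give $|\Delta_\emptyset|\succeq1$.
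\end{proof}

\section{Weierstrass points of an arbitrary curve}

The following theorem extends the theorem of Mumford and Neeman.

\begin{Theorem}\label{main}
Let $X$ be an integral complex projective curve of arithmetic genus $g\geq1$, whose normalization $C$ has genus $\gamma$. Let $L$ be a line bundle of degree $d>0$ on $X$, put $r=nd+1-g$, and define $\nu$ by (\ref{Phi}). There is a constant $K$ such that for all large $n$ and every function $\varphi$ of class $C^2$ on $C$,
\[
\Bigl|\int\varphi\,dR_n-\gamma r^2\int\varphi\,\mu-r\int\varphi\,d\nu\Bigr|
\leq K\Bigl(\log n\int|\psi|\,\mu+\frac{\sup|\psi|}{n^2}\Bigr),
\]
where $dd^c\varphi=\psi\mu$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{metric} the metric on $\det\cF^*\otimes\det\mathcal K$ is admissible. So Lemma~\ref{det} and (\ref{PL}) give $\log|\Theta|=U_n-\kappa_n$ for some constant $\kappa_n$. On the other hand, for $x\in C_n$,
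\[
|\Theta|(x)\approx\|\omega_x\wedge\partial_0\wedge\cdots\wedge\partial_{k-1}\|
=\|\omega_x\|\,|\Delta_\emptyset|\approx\exp(r\Phi(x)).
\]
The equality holds because $\omega_x$ is a product of linear forms with common kernel $Y_x$. The last step uses Lemmas~\ref{initial} and~\ref{minor}. Thus the function $F_n=U_n-r\Phi-\kappa_n$ satisfies
\begin{equation}\label{pointwise}
F_n=O(\log n)\qquad\hbox{on }C_n .
\end{equation}

The complement of $C_n$ is a union of $O(n^2)$ discs of radius $n^{-5}$, so it has measure $O(n^{-8})$. The functions $G(\cdot,y)$ are bounded in $L^2(\mu)$, so $U_n-r\Phi$ has $L^2$-norm $O(n^2)$. Integrating (\ref{pointwise}) over $C_n$ we get $\kappa_n=O(n^2)$. Hence $F_n$ has $L^2$-norm $O(n^2)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{rest}
\int_{C\setminus C_n}|F_n|\,\mu=O(n^{-2}).
\end{equation}

Finally,
\[
dd^cF_n=R_n-(\gamma r^2+\delta r)\mu-r(\nu-\delta\mu)=R_n-\gamma r^2\mu-r\nu .
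\]
So the quantity to be estimated is $|\int F_n\psi\,\mu|$, and we conclude by (\ref{pointwise}) and (\ref{rest}).
\end{proof}

\begin{Corollary}\label{dense}
If $\gamma>0$, then there is a constant $K'$ such that, for large $n$, every disc in $C$ of radius $K'\sqrt{\log n}/n$ contains a Weierstrass point of $L^n$.
\end{Corollary}

\begin{proof}
Suppose that a disc of small radius $\epsilon\geq1/n$ contains none. It contains a disc of radius $\epsilon/3$ which misses $B$. Take a bump function $\varphi\geq0$ supported there, such that $\int\varphi\,\mu=\epsilon^2$ and $\sup|\psi|=O(\epsilon^{-2})$. Then $\int|\psi|\,\mu=O(1)$. Since $\nu\geq0$, Theorem~\ref{main} gives $r^2\epsilon^2=O(\log n)$.
\end{proof}

\begin{Remark}
{\rm If $X$ is Gorenstein, Widland and Lax \cite{WL} form the Wronskian with a generator of the dualizing sheaf. This adds $\delta_Pr(r-1)$ to the weight of each singular point $P$ (see \cite{GL}), and the total weight becomes $gr^2$. By Theorem~\ref{main} their Weierstrass divisors, divided by $gr^2$, converge weakly to $\frac1g\bigl(\gamma\,\pi_*\mu+\sum_P\delta_P[P]\bigr)$.}
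\end{Remark}

\section{Weierstrass points of a rational curve}

Let now $\gamma=0$. The measure $\nu$ does not detect isolated limit points, and to describe them we need two more invariants.

Let $I\subset\bC[[t]]$ be a linear subspace containing $t^c\bC[[t]]$. Let $\alpha_1<\cdots<\alpha_m$ be the nonnegative integers which are not orders of elements of $I$. The {\em weight} of $I$ is $\sum_i(\alpha_i-i+1)$. It vanishes if and only if $I$ is an ideal of $\bC[[t]]$. We denote by $w(p)$ the weight of the local ring of the branch $p$. Thus $w(p)>0$ if and only if this branch is singular.

Let $U$ be a connected component of $C\setminus\Sigma$. By Property~\ref{support} a single vector $m\in\cM$ maximizes $H_m$ throughout $U$. Order the branches as in (\ref{Phi}) at a point of $U\setminus B$, and let $w_p(U)$ be the weight of the space $I_p$ of Lemma~\ref{greedy}. The spaces $I_p$ are determined by $\omega_m$, so $w_p(U)$ depends only on $p$ and $U$. It is zero for a smooth branch. If $p\in U$, then $p$ comes first in the ordering at nearby points, so $m_p=\delta(p)$ and $w_p(U)=w(p)$.

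Choose a coordinate $z$ on $C=\bP^1$ with $\infty\notin B$, and take $t_p=z-p$. The sections of $A^n$ are the polynomials of degree at most $nd$, and $e$ is a nonvanishing function near $B$. By (\ref{PL}),
\begin{equation}\label{circles}
h_p(x)=\log|p-x|-\frac1d\log|e(p)|+(\hbox{a function of $x$ independent of $p$}).
\end{equation}
So the level curves $\{h_p=h_q\}$ are circles on the Riemann sphere. For a singular branch $p$ let $p^*\in C\setminus\{p\}$ be the only zero of the M\"obius function
\[
\eta_p(x)=\frac d{p-x}-\frac{e'(p)}{e(p)} .
\]
Equivalently, $p^*$ is the point such that $s/e$ has zero derivative at $p$, where $s$ is the section of $A$ with divisor $d[p^*]$. All elements of $\cO$ have zero derivative at $p$, so $p^*$ depends neither on $z$ nor on $e$.

\begin{Theorem}\label{rational}
Suppose that $\gamma=0$. For large $n$ the divisor
\[
R_n'=R_n-\sum_{p\in B}\bigl(r\delta(p)-w(p)\bigr)[p]
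\]
is effective. Moreover:
\begin{enumerate}
\item The measures $R'_n/r$ converge weakly to $\nu_0$, whose support $\Sigma$ lies in a finite union of circles.
\item On each component $U$ of $C\setminus\Sigma$ the divisors $R'_n$ converge, on compactly supported continuous functions, to $\sum w_p(U)[p^*]$. The sum runs over the singular branches $p$ with $p^*\in U$.
\item A point $x\in C\setminus B$ is a limit of Weierstrass points $x_n$ of $L^n$ if and only if $x\in\Sigma$, or $x=p^*$ lies in a component $U$ with $w_p(U)>0$. Every other point of $C\setminus B$ has a neighborhood which contains no Weierstrass point of $L^n$ for large $n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The orders $o_0<\cdots<o_{r-1}$ at $p$ of the elements of $V_n$ belong to the semigroup of the branch. If $\alpha_1<\cdots<\alpha_{\delta(p)}$ are its gaps, then for large $r$
\[
\ord_pR_n=\sum_j(o_j-j)\geq\sum_i\bigl(r-(\alpha_i-i+1)\bigr)=r\delta(p)-w(p).
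\]
So $R'_n$ is effective. The first statement follows from Theorem~\ref{main}, Property~\ref{support} and (\ref{circles}).

\medskip

The second statement is local and does not depend on $z$, so we prove it near a finite point $x_0\in U$. Apply Lemma~\ref{det} with $k=0$. The space $\cF_x$ has the basis $(z-x)^rz^j$, $0\leq j<\delta$. Hence on $\bC$ the divisor $R_n$ is that of the polynomial
\[
P_n(x)=\omega(u,uz,\ldots,uz^{\delta-1}),\qquad u=(z-x)^re^{-n}\in E .
\]
At the branch $p$ we have $u=y_pu_p(t_p)$, where
\[
y_p=\frac{(p-x)^r}{e(p)^n},\qquad
u_p(t)=\Bigl(1+\frac t{p-x}\Bigr)^r\Bigl(\frac{e(p+t)}{e(p)}\Bigr)^{-n}.
\]
Therefore $P_n=\sum_{m\in\cM}P_{n,m}\prod_py_p^{m_p}$, where $P_{n,m}$ is defined like $P_n$, with $\omega_m$ in place of $\omega$ and $(u_p)_p$ in place of $u$.

The estimates below are locally uniform on $U\setminus(B\cup\{\infty\})$. Since $u_p(t/n)\to\exp(\eta_pt)$, the coefficient of $t^j$ in $u_p$ is $n^j(\eta_p^j/j!+o(1))$. In particular every $P_{n,m}$ grows at most polynomially in $n$.

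Let $m$ be the vector attached to $U$. The space $I_p^\perp$ has a basis $\ell_{p,1},\ldots,\ell_{p,m_p}$, where $\ell_{p,i}$ is the coefficient of $t^{\alpha_i}$ plus a combination of lower coefficients. Here $\alpha_1<\cdots<\alpha_{m_p}$ are the orders missing from $I_p$. We get
\[
\ell_{p,i}(u_pt^j)=n^{\alpha_i-j}\Bigl(\frac{\eta_p^{\alpha_i-j}}{(\alpha_i-j)!}+o(1)\Bigr)
\]
for $j\leq\alpha_i$, and $\ell_{p,i}(u_pt^j)=0$ for $j>\alpha_i$. The maximal minor of this matrix on the columns $j=0,\ldots,m_p-1$ equals
\[
n^{w_p(U)}\Bigl(\frac{\prod_{i<i'}(\alpha_{i'}-\alpha_i)}{\prod_i\alpha_i!}\,\eta_p^{w_p(U)}+o(1)\Bigr),
\]
and the other maximal minors are $O(n^{w_p(U)-1})$. By Hermite interpolation, the Taylor coefficients of order less than $m_p$ at the points $p\in B$ form a basis of linear forms on the polynomials of degree less than $\delta$. So Lemma~\ref{greedy}(2) gives
\[
n^{-\sum_pw_p(U)}P_{n,m}\longrightarrow\kappa\prod_p\eta_p^{w_p(U)},\qquad\kappa\neq0 .
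\]
By (\ref{circles}) the product $\prod_py_p^{m'_p-m_p}$ is exponentially small for every other $m'\in\cM$. Hence
\[
n^{-\sum_pw_p(U)}P_n\prod_py_p^{-m_p}\longrightarrow\kappa\prod_p\eta_p^{w_p(U)} .
\]

Apply the argument principle on a small circle around $x_0$. If $x_0\notin B$, then for large $n$ the circle encloses $\sum_{p^*=x_0}w_p(U)$ zeros of $P_n$. If $x_0=q\in B$, then $y_q$ has a zero of order $r$ at $q$ and $\eta_q$ has a simple pole there. So the count increases by $rm_q-w_q(U)=r\delta(q)-w(q)$. In both cases the effective divisor $R'_n$ has degree $\sum_{p^*=x_0}w_p(U)$ inside the circle. This proves the second statement.

\medskip

The third statement follows from the first two.
\end{proof}

\begin{Corollary}
The Weierstrass points of the powers of $L$ are dense in $X$ if $X$ is not rational, and nowhere dense if $X$ is rational.
\end{Corollary}

\begin{proof}
Combine Corollary~\ref{dense} and Theorem~\ref{rational}.
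\end{proof}

\begin{Corollary}
Let $X$ be rational with planar singularities. The limits in $C\setminus B$ of Weierstrass points of $L^n$, as $n\to\infty$, are exactly the points of $C\setminus B$ of the following two kinds:
\begin{enumerate}
\item the points of the circles $\left|\frac{x-p}{x-q}\right|^d=\left|\frac{e(p)}{e(q)}\right|$, where $p\neq q$ and $\pi(p)=\pi(q)$;
\item the points $p^*$, where $p$ is a singular branch.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Property~\ref{plane} the set $\Sigma$ is the whole union of these circles. A union of plane branches is defined by one equation, so $I_p$ is a principal ideal of the local ring of the branch $p$. Its set of orders is a translate of the semigroup of $p$. Hence $w_p(U)=w(p)$ for every $U$, and Theorem~\ref{rational} applies.
\end{proof}

\begin{Example}
{\rm Identify $b\geq2$ points $p_1,\ldots,p_b\in\bC$ of $\bP^1$ so that the singularity is the union of the coordinate axes in $\bC^b$. Take $L=\cO_X(\infty)$, so that $e=1$. Then $\delta(S)=\#S-1$ for nonempty $S$, and $\Phi=\sum_ph_p-\min_ph_p$. Thus $\Sigma$ is the Voronoi diagram of the points $p_i$.

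Put $Q=\prod_i(z-p_i)$. A point $x\in\bC\setminus B$ is a Weierstrass point if and only if some polynomial of degree at most $b-2$ takes the values $(p_i-x)^{-r}$ at the points $p_i$. This means that $\sum_i(p_i-x)^{-r}/Q'(p_i)=0$, that is, $(1/Q)^{(r-1)}(x)=0$. So we recover, for the function $1/Q$, P\'olya's theorem on the zeros of successive derivatives \cite{Polya} and its refinement by B\o gvad and H\"agg \cite{BH}.

If the same points are glued to an ordinary {\em plane} $b$-fold point, then $\Sigma$ is instead the union of the full perpendicular bisectors of all pairs $p_i,p_j$.}
\end{Example}

\begin{Example}\label{sharp}
{\rm Let $X$ be obtained from $\bP^1$ by the conditions $f(0)=f(\infty)$ and $f'(0)=0$. Its singular point is the union of a cusp and a line transverse to the plane of the cusp, and $g=2$. Let $L$ have degree one, with $e=1$ near $0$ and $e=z$ near $\infty$. Then $r=n-1$, and $\nu$ is the sum of $[0]$ and the uniform probability measure on $|z|=1$.

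The space $V_n$ has the basis $1+z^n,z^2,\ldots,z^{n-1}$, whose Wronskian is a constant multiple of
\[
z^{n-2}\bigl((-z)^n+n-1\bigr).
\]
The $n$ Weierstrass points therefore lie on the circle $|z|=(n-1)^{1/n}$. Let $\varphi$ be a smooth function equal to $\log|z|$ near the unit circle and to zero near $0$. For large $n$ we get
\[
\int\varphi\,dR_n-r\int\varphi\,d\nu=\log(n-1).
\]
Hence the order $\log n$ of the error in Theorem~\ref{main} is attained.}
\end{Example}

\end{document}
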